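\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{esint}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[Weighted Bergman kernel and directional Lelong number]{Weighted Bergman kernel and directional Lelong number: an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
B.-Y. Chen proved that the boundary growth of the Bergman kernel of the unit ball with a plurisubharmonic weight $t\psi$ is governed by a directional Lelong number of $\psi$ whenever $t$ lies below a nonisotropic John-Nirenberg exponent, and that this exponent is positive. We give short proofs of both statements from the mean value inequality and the convexity of circular maxima and means. No $\bar\partial$-estimate, Riesz decomposition or Calder\'on-Zygmund theory is needed.
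\end{abstract}

\maketitle

\section{Introduction}

Write $B_R=\{z\in{\mathbb C}^n:|z|<R\}$. Given a plurisubharmonic (psh) function $\psi\not\equiv-\infty$ on $B_1$ and $t\ge0$, the weighted Bergman kernel on the diagonal is
$$
K_{t\psi}(z)=\sup\left\{|f(z)|^2: f\in{\mathcal O}(B_1),\ \|f\|_{t\psi}^2:=\int_{B_1}|f|^2e^{-t\psi}\le1\right\}.
$$
By Demailly's approximation theorem \cite{Demailly}, these kernels recover $\psi$ and its Lelong numbers as $t\to\infty$. Chen \cite{Chen} found that a single kernel, with $t$ small, detects a directional Lelong number at each boundary point.

We recall his notation. The model nonisotropic ball is
$$
\tilde B_r=\left\{(z_1,z')\in{\mathbb C}\times{\mathbb C}^{n-1}:|z_1|<r,\ |z'|<\sqrt r\right\};
$$
its volume is $|\tilde B_r|=|\tilde B_1|\,r^{n+1}$. By a \emph{motion} we mean a map $F(z)=a+Uz$ with $U$ unitary. For a bounded domain $\Omega$, let $\tilde{\mathcal B}(\Omega)$ consist of the sets $F(\tilde B_r)$ contained in $\Omega$, with $F$ a motion. Writing $\psi_D=\fint_D\psi=|D|^{-1}\int_D\psi$, the John-Nirenberg exponent is
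$$
\tilde\varepsilon_\Omega(\psi)=\sup\left\{\varepsilon:\sup_{D\in\tilde{\mathcal B}(\Omega)}\fint_De^{\varepsilon|\psi-\psi_D|}<\infty\right\}.
$$
For $\zeta\in\partial B_1$, let $F_\zeta$ be a motion which sends $0$ to $\zeta$ and the $z_1$-axis to the complex normal line ${\mathbb C}\zeta$. Put $\psi_\zeta=\psi\circ F_\zeta$ and
$$
S_\zeta(r)=\sup_{\theta_1,\dots,\theta_n}\psi_\zeta(re^{i\theta_1},\sqrt re^{i\theta_2},\dots,\sqrt re^{i\theta_n}),\qquad
\tilde\nu(\psi_\zeta)=\lim_{r\to0}\frac{S_\zeta(r)}{\log r}.
$$
The limit exists and is finite because $S_\zeta$ is increasing and convex in $\log r$. It is a directional Lelong number in the sense of Kiselman \cite{Kiselman}.

The purpose of this note is to give a simpler proof of the two main results of \cite{Chen}.

\begin{theorem}[Chen]\label{th:Lelong}
Suppose that $R>1$ and that $\psi$ is psh near $\overline B_R$. If $0\le t<\tilde\varepsilon_{B_R}(\psi)$, then
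$$
\lim_{r\to0}\frac{\log K_{t\psi}((1-r)\zeta)}{\log1/r}=n+1-t\tilde\nu(\psi_\zeta)\qquad\text{for every }\zeta\in\partial B_1.
$$
\end{theorem}

The second result guarantees that this range of $t$ is a nontrivial interval.

\begin{theorem}[Chen]\label{th:JN}
For every bounded domain $\Omega\subset{\mathbb C}^n$ and every function $\psi$ that is psh near $\overline\Omega$, the exponent $\tilde\varepsilon_\Omega(\psi)$ is positive.
\end{theorem}

In \cite{Chen} the lower bound for the kernel comes from the Donnelly-Fefferman estimate for $\bar\partial$. Theorem \ref{th:JN} is reached there through the Riesz decomposition, a BMO estimate, the John-Nirenberg inequality, a Bernstein type inequality and Calder\'on's theory of weights. Chen and Wang \cite{ChenWang} later gave a simpler route to such inequalities on nonisotropic polydiscs. They bound $\sup_D\psi-\psi_D$ by Harnack's inequality and convexity, and then obtain exponential integrability from a Calder\'on-Zygmund decomposition for a quasi-distance. We follow them in working with $\sup_D\psi$ and its convexity in $\log r$; for the role of this convexity see also Brudnyi \cite{Brudnyi}, Biard-Wu \cite{BiardWu} and Deng-Yang-You \cite{DYY}.

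Our proof differs in two respects. First, there is no equation to solve: the unweighted Bergman kernel is already extremal up to a constant. Test functions of this kind are standard for B\'ekoll\'e-Bonami weights on the disc (see \cite{Constantin} and \cite[\S\,3]{ATTZ}). Second, we do not pass through BMO. The average of a normalized psh function at scale $\delta$ is at least $-1-\log1/\delta$, and it differs from the function by $O(\delta)$ in $L^1$. Chebyshev's inequality then gives exponential decay of the sublevel sets at once. The resulting Theorem \ref{th:local} is a form of the classical integrability theorem of Skoda \cite{Skoda} and H\"ormander \cite[Proposition 4.4.5]{Hormander}, which we prove rather than quote. Comparison with a regularization is itself a familiar device in pluripotential theory (compare \cite{DNS,GKZ}).

Apart from the maximum principle and the local integrability of psh functions, we use only the following two facts about them.
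\begin{itemize}
\item[(A)] If $D$ is the open unit ball of a complex norm on ${\mathbb C}^n$ and $u$ is psh and bounded above on $a+D$, then $u(a)\le u_{a+D}$. This is the mean value inequality on circles, integrated over $D$.
\item[(B)] If $v$ is subharmonic on a disc centered at $0\in{\mathbb C}$, then the maximum and the mean of $v$ on the circle $|\tau|=s$ are increasing convex functions of $\log s$, the case $v\equiv-\infty$ being allowed (see \cite[Theorem 2.6.8]{Ransford}).
\end{itemize}

\section{Proof of Theorem \ref{th:Lelong}}

Put $M_\zeta(r)=\sup_{\tilde B_r}\psi_\zeta$, and fix $0<r_0<1$ so small that $a+\tilde B_{4r_0}\subset B_R$ for all $a\in\overline B_1$. We shall prove a two-sided estimate.

\begin{theorem}\label{th:kernel}
Let $\psi$ and $t$ be as in Theorem \ref{th:Lelong}. There is a constant $C$ such that
\begin{equation}\label{eq:kernel}
C^{-1}r^{-n-1}e^{tM_\zeta(r)}\le K_{t\psi}((1-r)\zeta)\le Cr^{-n-1}e^{tM_\zeta(2r)}
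\end{equation}
for all $\zeta\in\partial B_1$ and $0<r\le r_0$.
\end{theorem}

Adding a constant to $\psi$ multiplies the three terms by the same factor, so we assume $\psi\le0$ on $B_R$. After a unitary change of coordinates, $\zeta=(1,0,\dots,0)$. Write $Q_s=\zeta+\tilde B_s=F_\zeta(\tilde B_s)$ and $M(s)=M_\zeta(s)=\sup_{Q_s}\psi$. Below, $C$ denotes constants independent of $\zeta$, $r$ and $s$.

\begin{lemma}\label{lm:mass}
For $0<r\le r_0$ and all $s\ge r$,
$$
\int_{B_1\cap Q_{4s}}e^{-t\psi}\le Cs^{n+1}e^{-tM(r)}.
$$
\end{lemma}

\begin{proof}
Since $t<\tilde\varepsilon_{B_R}(\psi)$, the means of $e^{t(\psi-\psi_D)}$ and $e^{-t(\psi-\psi_D)}$ over $D\in\tilde{\mathcal B}(B_R)$ are uniformly bounded. Their product gives
\begin{equation}\label{eq:A2}
\fint_De^{t\psi}\cdot\fint_De^{-t\psi}\le C.
\end{equation}
Let $s\le r_0$. If $p\in Q_s$, then $p+\tilde B_s\subset Q_{4s}$. Applying (A) to the psh function $e^{t\psi}$ and taking the supremum over $p$, we get
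$$
e^{tM(r)}\le e^{tM(s)}\le4^{n+1}\fint_{Q_{4s}}e^{t\psi}.
$$
The assertion now follows from \eqref{eq:A2} with $D=Q_{4s}$.

Finitely many members of $\tilde{\mathcal B}(B_R)$ cover $\overline B_1$, so \eqref{eq:A2} also shows that $\int_{B_1}e^{-t\psi}<\infty$. This settles the case $s>r_0$, where $s^{n+1}e^{-tM(r)}\ge r_0^{n+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:kernel}]
Let $\zeta_r=(1-r)\zeta$ and $D=\zeta_r+\tilde B_{r/2}$. Then $D\subset Q_{2r}$, and $D\subset B_1$ because $(1-r/2)^2+r/2<1$. For $f\in{\mathcal O}(B_1)$, (A) yields
$$
|f(\zeta_r)|^2\le\fint_D|f|^2\le|D|^{-1}e^{tM(2r)}\|f\|^2_{t\psi},
$$
which is the upper bound.

For the lower bound take $f=h^{-n-1}$, where $h(z)=1+r-z_1$. On $B_1$ we have $\operatorname{Re}(1-z_1)>0$, and so
$$
|h|>\max\{r,|1-z_1|\},\qquad|z'|^2<1-|z_1|^2\le2|1-z_1|.
$$
Hence $B_1\cap\{|h|<s\}$ is empty for $s\le r$ and is always contained in $Q_{4s}$. By Fubini's theorem and Lemma \ref{lm:mass},
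\begin{align*}
\|f\|_{t\psi}^2&=(2n+2)\int_r^\infty\left[\int_{B_1\cap\{|h|<s\}}e^{-t\psi}\right]\frac{ds}{s^{2n+3}}\\
&\le Ce^{-tM(r)}\int_r^\infty\frac{ds}{s^{n+2}}\le Cr^{-n-1}e^{-tM(r)}.
\end{align*}
Since $K_{t\psi}(\zeta_r)\ge|f(\zeta_r)|^2/\|f\|^2_{t\psi}$ and $f(\zeta_r)=(2r)^{-n-1}$, the lower bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Lelong}]
By the maximum principle, $S_\zeta(r)$ is the maximum of $\psi_\zeta$ on the closed polydisc of polyradius $(r,\sqrt r,\dots,\sqrt r)$. This polydisc contains $\tilde B_r$ and lies in $\tilde B_{2nr}$. Therefore
$$
S_\zeta(r/(2n))\le M_\zeta(r)\le S_\zeta(r)
$$
for small $r$, and both $M_\zeta(r)/\log r$ and $M_\zeta(2r)/\log r$ tend to $\tilde\nu(\psi_\zeta)$. It remains to take logarithms in \eqref{eq:kernel} and divide by $\log1/r$.
\end{proof}

\section{A local exponential estimate of psh functions}

In this section $D$ is the open unit ball of an arbitrary complex norm $\|\cdot\|$ on ${\mathbb C}^n$, and $kD=\{\|z\|<k\}$. The constants below do not depend on the norm, so the estimate applies to all the balls $\tilde B_r$ at once.

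\begin{theorem}\label{th:local}
Let $c_n=1/(2\cdot9^n)$. If $u\le0$ is psh on $4D$ and $\sup_Du\ge-1$, then
$$
\fint_De^{-c_nu}\le16.
$$
\end{theorem}

\begin{proof}
For $p\in D$ we have $2D\subset p+3D\subset4D$, so (A) gives $\int_{2D}|u|\le9^n|D|\,|u(p)|$. Taking the infimum over $p$, we see that $v=9^{-n}u$ satisfies
\begin{equation}\label{eq:L1}
\int_{2D}|v|\le|D|.
\end{equation}
For $\|z\|+\delta<4$ set
$$
v_\delta(z)=\fint_Dv(z+\delta w)\,dw.
$$
By (A), $v\le v_\delta\le0$. We claim that for $0<\delta\le1/2$,
\begin{gather}
v_\delta\ge-1-\log1/\delta\quad\text{on }D,\label{eq:lower}\\
\int_D(v_\delta-v)\le2\delta|D|.\label{eq:close}
\end{gather}

Fix $z\in D$. Since $D$ is invariant under $w\mapsto e^{i\theta}w$, the number $v_\delta(z)$ is the average over $w\in D$ of the means of $\tau\mapsto v(z+\tau w)$ on $|\tau|=\delta$. By (B) it is convex in $\log\delta$ for $0<\delta<3$. We use this at the radii $e^{-s}<1<e$, where $s>0$. Together with $v_1(z)\ge-1$, which follows from \eqref{eq:L1}, it gives
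$$
-1\le v_1(z)\le\frac{v_{e^{-s}}(z)+s\,v_e(z)}{1+s}\le\frac{v_{e^{-s}}(z)}{1+s}.
$$
This is \eqref{eq:lower}.

Next let $\chi(z)=\min\{1,\max\{0,3-2\|z\|\}\}$. This function equals $1$ on $D$, vanishes outside $\frac32D$, and is $2$-Lipschitz for $\|\cdot\|$. Its average $\chi_\delta(z)=\fint_D\chi(z+\delta w)\,dw$ vanishes outside $2D$ and satisfies $|\chi_\delta-\chi|\le2\delta$. Using $v_\delta\ge v$, then Fubini's theorem with $D=-D$, and finally \eqref{eq:L1}, we obtain
$$
\int_D(v_\delta-v)\le\int_{\frac32D}\chi\,(v_\delta-v)=\int_{2D}(\chi_\delta-\chi)\,v\le2\delta|D|.
$$
This is \eqref{eq:close}.

Now let $\lambda\ge2+\log2$ and $\delta=e^{2-\lambda}$. By \eqref{eq:lower}, $v_\delta\ge1-\lambda$ on $D$, so $v_\delta-v>1$ on $D\cap\{v<-\lambda\}$. Thus \eqref{eq:close} implies
$$
|D\cap\{v<-\lambda\}|\le2e^{2-\lambda}|D|.
$$
For $\lambda<2+\log2$ this inequality is trivial. Consequently
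$$
\fint_De^{-c_nu}=\fint_De^{-v/2}\le1+\int_0^\infty\tfrac12e^{\lambda/2}\cdot2e^{2-\lambda}\,d\lambda=1+2e^2<16.\qedhere
$$
\end{proof}

\section{Proof of Theorem \ref{th:JN}}

We prove the following one-sided inequality, whose counterpart for polydiscs is \cite[Proposition 5.1]{ChenWang}.

\begin{theorem}\label{th:upper}
Let $\Omega$ and $\psi$ be as in Theorem \ref{th:JN}. There are constants $\varepsilon,C>0$ such that
$$
\fint_De^{\varepsilon(\sup_D\psi-\psi)}\le C\qquad\text{for all }D\in\tilde{\mathcal B}(\Omega).
$$
\end{theorem}

This implies Theorem \ref{th:JN}. Indeed, $g=\sup_D\psi-\psi$ is nonnegative on $D$, so $|\psi-\psi_D|=|g-g_D|\le g+g_D$. By Jensen's inequality,
$$
\fint_De^{\varepsilon|\psi-\psi_D|}\le e^{\varepsilon g_D}\fint_De^{\varepsilon g}\le\left[\fint_De^{\varepsilon g}\right]^2\le C^2.
$$

\begin{proof}[Proof of Theorem \ref{th:upper}]
Take a bounded domain $V\supset\overline\Omega$ such that $\psi$ is psh near $\overline V$. We may assume that $\psi<0$ on $V$. Choose $\rho>0$ so that $F(\tilde B_{16\rho})\subset V$ for every motion $F$ with $F(0)\in\overline\Omega$, and set
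$$
A=|\tilde B_\rho|^{-1}\int_V|\psi|,\qquad\varepsilon=c_n/A.
$$
For such a motion $F$ and $0<r\le16\rho$, put
$$
M(r)=\sup_{F(\tilde B_r)}\psi=\sup_{w\in\tilde B_1}\ \max_{|\tau|=\sqrt r}\ \psi\circ F(\tau^2w_1,\tau w').
$$
By (B), $M$ is convex in $\log r$. Hence for $r\le\rho$,
\begin{equation}\label{eq:doubling}
M(16r)-M(r)\le M(16\rho)-M(\rho)\le-M(\rho)\le-\psi_{F(\tilde B_\rho)}\le A.
\end{equation}
The set $\tilde B_r$ is the unit ball of the norm $\max\{|z_1|/r,|z'|/\sqrt r\}$, and $4\tilde B_r\subset\tilde B_{16r}$. By \eqref{eq:doubling}, Theorem \ref{th:local} applies on $\tilde B_r$ to $u=(\psi\circ F-M(16r))/A$. As $M(r)\le M(16r)$, it gives
\begin{equation}\label{eq:small}
\fint_{F(\tilde B_r)}e^{\varepsilon(M(r)-\psi)}\le16,\qquad0<r\le\rho.
\end{equation}

It remains to treat $D=F(\tilde B_r)\subset\Omega$ with $r>\rho$. Cover $\overline\Omega$ by finitely many sets $a+\tilde B_\rho$ with $a\in\overline\Omega$. Then \eqref{eq:small} shows that $\int_\Omega e^{-\varepsilon\psi}<\infty$, and since $\psi<0$,
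$$
\fint_De^{\varepsilon(\sup_D\psi-\psi)}\le|\tilde B_\rho|^{-1}\int_\Omega e^{-\varepsilon\psi}.\qedhere
$$
\end{proof}

\begin{remark}
Take $\Omega=B_R$. By Theorem \ref{th:upper} and Jensen's inequality, $\sup_D\psi-\psi_D$ is bounded on $\tilde{\mathcal B}(B_R)$. By \eqref{eq:doubling}, $M_\zeta(2r)-M_\zeta(r)\le A$ for small $r$. So in \eqref{eq:kernel} both $M_\zeta(r)$ and $M_\zeta(2r)$ may be replaced by the mean of $\psi$ over $F_\zeta(\tilde B_r)$, uniformly in $\zeta$ and small $r$. This recovers \cite[Theorem 2.1]{Chen} as well.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ATTZ} H. Arroussi, J. Taskinen, C. Tong and Z. Zhang, \emph{Bergman projections, kernel $p$-norm estimates, and Toeplitz operators with B\'ekoll\'e and Bonami weights}, arXiv:2512.09885.

\bibitem{BiardWu} S. Biard and J. Wu, \emph{Equivalence between VMO functions and plurisubharmonic functions with zero Lelong numbers}, arXiv:2403.03568.

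\bibitem{Brudnyi} A. Brudnyi, \emph{Local inequalities for plurisubharmonic functions}, Ann. of Math. \textbf{149} (1999), 511--533.

\bibitem{Chen} B.-Y. Chen, \emph{Weighted Bergman kernel, directional Lelong number and John-Nirenberg exponent}, arXiv:1809.00435.

\bibitem{ChenWang} B.-Y. Chen and X. Wang, \emph{Bergman kernel and oscillation theory of plurisubharmonic functions}, arXiv:1906.10170.

\bibitem{Constantin} O. Constantin, \emph{Carleson embeddings and some classes of operators on weighted Bergman spaces}, J. Math. Anal. Appl. \textbf{365} (2010), 668--682.

\bibitem{Demailly} J.-P. Demailly, \emph{Regularization of closed positive currents and intersection theory}, J. Algebraic Geom. \textbf{1} (1992), 361--409.

\bibitem{DYY} F. Deng, Y. Yang and Z. You, \emph{An exact spherical-solid mean formula and vanishing criteria for Lelong numbers}, arXiv:2609.30999.

\bibitem{DNS} T.-C. Dinh, V.-A. Nguy\^en and N. Sibony, \emph{Exponential estimates for plurisubharmonic functions and stochastic dynamics}, J. Differential Geom. \textbf{84} (2010), 465--488.

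\bibitem{GKZ} V. Guedj, S. Ko{\l}odziej and A. Zeriahi, \emph{H\"older continuous solutions to Monge-Amp\`ere equations}, Bull. Lond. Math. Soc. \textbf{40} (2008), 1070--1080.

\bibitem{Hormander} L. H\"ormander, \emph{An Introduction to Complex Analysis in Several Variables}, 3rd ed., North-Holland, 1990.

\bibitem{Kiselman} C. O. Kiselman, \emph{Attenuating the singularities of plurisubharmonic functions}, Ann. Polon. Math. \textbf{60} (1994), 173--197.

\bibitem{Ransford} T. Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge University Press, 1995.

\bibitem{Skoda} H. Skoda, \emph{Sous-ensembles analytiques d'ordre fini ou infini dans ${\mathbb C}^n$}, Bull. Soc. Math. France \textbf{100} (1972), 353--408.

\end{thebibliography}

\end{document}
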